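# Convergent cluster dynamics of dipolar molecules in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polar molecules in an optical lattice realize spin models whose Ramsey dynamics is commonly computed with the moving-average cluster expansion (MACE). Controlling the error of such calculations is difficult because the dipolar interaction is not absolutely summable in three dimensions. Here we construct a cluster method and prove that it converges at every fixed time, uniformly in the number $N$ of molecules, for all positions and all pure product initial states. The method solves the Heisenberg equations of large clusters with operators compressed to states with few flipped spins. It gives the contrast to accuracy $\varepsilon$ at a cost $\exp[O(\ln^3(1/\varepsilon))]$ times a factor at most nearly quadratic in $N$. In comparison, we show that MACE requires cluster Hilbert spaces of dimension $\exp[\varepsilon^{-1/2+o(1)}]$ or more in the worst case.

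---

Rotational states of polar molecules pinned in a lattice form spins coupled by dipolar exchange [1]. Hazzard *et al.* [2] introduced MACE to describe their Ramsey contrast. In MACE, each spin is evolved in an isolated cluster with its most strongly coupled neighbors, and the results are averaged. Its convergence was supported by comparisons between cluster sizes, by the solvable Ising model, and by agreement with measurements. No error bound was obtained for the XY model that governs the experiment.

The obstacle is that the total coupling of one spin, $\sum_j|V_{ij}|$, grows as $\ln N$. Rigorous algorithms for product states cover bounded-degree interactions at any fixed time [3], summable long-range interactions at short times [4], and all-to-all interactions scaled down with $N$ [5]. For dipoles in three dimensions, the condition of Ref. [4] restricts the time to $O(1/\ln N)$. The operator-norm locality bounds of Ref. [6] also deteriorate with $N$. Size-independent bounds are known in the Frobenius norm [7], but that norm does not control the pure state prepared by a Ramsey pulse.

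In this work, we give a moving-cluster method with an error bound that holds at all fixed times and is independent of $N$. To our knowledge, it is the first algorithm for three-dimensional dipolar dynamics from pure product states whose cost is quasi-polynomial in $1/\varepsilon$. All results are analytical, and the proofs are in the Methods and Supplementary information.

***Polar molecules and long-range spin models.***—Let $\Lambda\subset\mathbb Z^3$ be any set of $N\ge2$ occupied sites, each carrying a spin $1/2$. We consider

$$
H(t)=\frac12\sum_{i\ne j}V_{ij}\,\mathbf S_i\cdot\mathsf J(t)\mathbf S_j+\sum_i\mathbf b_i(t)\cdot\mathbf S_i . \tag{1}
$$

Here $V_{ij}=V(i-j)$, with $V(x)=(1-3\cos^2\Theta_x)/|x|^3$ and $V(0)=0$, and $\Theta_x$ is the angle to an arbitrary quantization axis. The real symmetric matrix $\mathsf J$ and the fields $\mathbf b_i$ are piecewise constant, with a fixed number of pieces. We choose units in which $\hbar=1$, $\|\mathsf J\|\le1$ and $|\mathbf b_i|\le1$.

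The model of Ref. [2] has $\mathsf J=\mathrm{diag}(J_\perp,J_\perp,J_z)$. The fields describe inhomogeneous light shifts. Global pulses, including the spin echo, are included by passing to the toggling frame.

The initial state is any product $|0\rangle=\bigotimes_k|\psi_k\rangle$. The projector $n_k=1-|\psi_k\rangle\langle\psi_k|$ detects a flip of spin $k$, and $\mathcal N=\sum_kn_k$ counts the flips. The Heisenberg operators obey

$$
\dot{\mathbf S}_j=\mathbf h_j\times\mathbf S_j,\qquad \mathbf h_j=\mathbf b_j+\mathsf J\sum_pV_{jp}\mathbf S_p , \tag{2}
$$

and the normalized contrast is $\mathcal C=(2/N)\,|\sum_j\langle S_j^x+iS_j^y\rangle|$.

We work on an interval $0\le t\le T$ with $T\ge1$. Throughout, $C$ and $c$ are positive universal constants, and $A\geq 1$ is a quantity depending only on $T$ and bounded by $\exp(e^{CT})$. All three may change between occurrences.

***Theory.***—The method has two parameters, an initial range $R_0$ and a flip cutoff $n_*$. To each site $j$ we assign the cluster

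$$
\Lambda_j=\{k\in\Lambda:\ |k-j|\le\rho\},\qquad\rho=R_0\ln R_0 .
$$

Let $P_j$ project onto the states of this cluster with at most $n_*$ flips. On that subspace we define matrices $\hat{\mathbf S}_k=\hat{\mathbf S}^{(j)}_k$, for $k\in\Lambda_j$, by $\hat{\mathbf S}_k(0)=P_j\mathbf S_kP_j$ and

$$
\frac{d\hat{\mathbf S}_k}{dt}=\hat{\mathbf B}_k\times\hat{\mathbf S}_k+i[\hat H_k,\hat{\mathbf S}_k], \tag{3}
$$

where

$$
\hat H_k=\frac12\sum_{\substack{p\in\Lambda_j\\|p-k|\le R(t)}}V_{kp}\sum_{a,b}\mathsf J_{ab}\{\hat S_k^a,\hat S_p^b\},\qquad
\hat{\mathbf B}_k=\mathbf b_k+\mathsf J\sum_{\substack{p\in\Lambda\\|p-k|>R(t)}}V_{kp}\,\hat{\mathbf s}_p .
$$

The estimate of spin $j$ is read from the center of its own cluster,

$$
\hat{\mathbf s}_j(t)=\langle0|\hat{\mathbf S}^{(j)}_j(t)|0\rangle ,
$$

and the clusters are coupled only through these numbers. The range of the quantum interaction shrinks with time,

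$$
R(t)=R_0^{\exp(-\nu t)},
$$

where $\nu$ is a universal constant fixed in the Methods.

**Theorem 1.** *For $T\ge1$ and $0<\varepsilon\le1/2$ there are parameters, depending only on $T$ and $\varepsilon$, with $\ln R_0\le A\ln(1/\varepsilon)$ and $n_*\le A\ln^2(1/\varepsilon)$, such that*

$$
\Big[\frac1N\sum_j\big|\hat{\mathbf s}_j(t)-\langle\mathbf S_j(t)\rangle\big|^2\Big]^{1/2}\le\varepsilon,\qquad0\le t\le T, \tag{4}
$$

*for every $\Lambda$, every pure product state and every Hamiltonian (1). A deterministic integration attains Eq. (4) in at most*

$$
N^2\ln^2N\,\exp\!\big[A\ln^3(1/\varepsilon)\big]
$$

*arithmetic operations. If $\Lambda$ fills a fixed fraction of a rectangular box, $N^2\ln^2N$ can be replaced by $O(N\ln^3N)$.*

In particular, the contrast is obtained within $2\varepsilon$.

A cutoff on flips may seem inappropriate, since the evolved state generally contains a number of flips proportional to the volume. However, Eq. (3) never constructs that state. The operator $S_j^a(t)$ evolves forward, acts on one spin, and evolves back, and this echo leaves few flips behind.

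**Theorem 2.** *There is a $\kappa\in[1/A,1]$, independent of $\Lambda$ and of the product state, such that $W=\exp(-\kappa\lfloor\sqrt{\mathcal N}\rfloor)$ satisfies*

$$
\|W^{-1}S_j^a(t)W\|\le1\qquad\text{for all }j,\ a\text{ and }0\le t\le T. \tag{5}
$$

Thus an evolved spin operator changes $\sqrt{\mathcal N}$ by an amount of order $1/\kappa$ at most, up to exponential tails. This holds even though the field $\mathbf h_j$ can have norm of order $\ln N$.

***Comparing with isolated clusters.***—Both MACE and the disjoint cluster expansion discussed in Ref. [2] compute each spin from an isolated cluster. No choice of such clusters can reach the rate of Theorem 1.

**Proposition 3.** *Suppose each $\langle\mathbf S_i(t)\rangle$ is computed from the isolated dynamics of at most $g$ spins, $g\geq2$. There is a filled cube with $N\le Cg$ sites for which, starting with all spins along $\hat x$ and with $\mathbf b_i=0$, the error in $\mathcal C$ is*

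- *at least $c/(g^2\ln^4g)$ at some $t\le1$ in the XY model ($J_\perp=1$, $J_z=0$);*
- *at least $c/g$ at $t=1$ in the Ising model ($J_\perp=0$, $J_z=1$).*

In terms of the dimension $D$ of the cluster state space, the worst-case XY error of MACE is therefore at least $(\ln D)^{-2-o(1)}$. The error of Eq. (3) is at most $\exp[-(\ln D/A)^{1/3}]$, which falls faster than every power of $\ln D$.

***Discussion.***—The compression also gives correlations. Take a single cluster equal to $\Lambda$ and set $R=\infty$. We show in the Methods that, for any sites, components and times $t_i\le T$,

$$
\Big|\langle0|\prod_{i=1}^m\hat S_{j_i}^{a_i}(t_i)|0\rangle-\langle0|\prod_{i=1}^mS_{j_i}^{a_i}(t_i)|0\rangle\Big|\le2m\,N^{CT}e^{-\kappa\lfloor\sqrt{n_*}\rfloor}. \tag{6}
$$

Individual spins and correlators of fixed order, including out-of-time-order ones, can thus be computed in time $\exp[A\ln^3(N/\varepsilon)]$.

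Several ingredients have precedents. Quantum clusters have been coupled to classical surroundings [8–10], and Heisenberg operators have been truncated by correlation order [11,12]. Equation (3) instead compresses the initial data of the nonlinear operator equations. The shrinking range adapts Yudovich's stability argument for two-dimensional fluids [13]. The use of the vanishing angular average of $V$ follows Calderón and Zygmund [14]. The commutator estimates build on the method of Lieb and Robinson [15] and on tree bounds for multiple commutators [16].

The guarantee is asymptotic. The constant $A$ is doubly exponential in $T$, and it does not improve at low filling. We therefore do not claim that Eq. (3) is faster than MACE at the parameters of Ref. [2], and we have not tested it numerically.

***Summary and conclusions.***—We have constructed a moving-cluster method for three-dimensional dipolar spins that converges for every filling, sample shape and fixed time, with an error independent of system size. Its cost is quasi-polynomial in the inverse accuracy, whereas isolated clusters need state spaces exponentially large in a power of it. It remains open whether the cost can be made polynomial in $1/\varepsilon$, and whether $T$ can be replaced by the product of $T$ and the filling.

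## Methods

For a triple of operators $\mathbf X$ we use the norm $|\mathbf X|=\|\sum_aX^{a\dagger}X^a\|^{1/2}$. It is invariant under rotations of the triple and under unitary conjugation. It satisfies $|\mathbf S_j|=\sqrt3/2$ and $|\mathbf X\times\mathbf Y|\le C|\mathbf X||\mathbf Y|$.

### Convergence of theory

We prove Eq. (4) using Theorem 2 and Lemmas 1 and 4 of the Supplementary information.

Equation (3) preserves Hermiticity and acts on each $\hat{\mathbf S}_k$ by a rotation and a unitary conjugation. Hence its solution exists for all times and obeys $|\hat{\mathbf S}_k|\le1$.

We regard $\hat{\mathbf S}^{(j)}_k$ as an operator on the whole system, extending it by zero outside the range of $P_j$ and by the identity on spins outside $\Lambda_j$. For $k\in\Lambda\setminus\Lambda_j$ we set $\hat{\mathbf S}^{(j)}_k=0$. Define

$$
\boldsymbol\Delta_k=\hat{\mathbf S}^{(j)}_k-\mathbf S_k,\qquad e_{jk}=|\boldsymbol\Delta_kW|\le2 .
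$$

Since $W|0\rangle=|0\rangle$, we have $|\hat{\mathbf s}_j-\langle\mathbf S_j\rangle|\le e_{jj}$.

*Initial error.* Choose $n_*=\lceil\kappa^{-1}\ln R_0\rceil^2$. A single spin operator changes the number of flips by at most one. For $k\in\Lambda_j$, the operator $\boldsymbol\Delta_k(0)$ therefore vanishes on states with $\mathcal N<n_*$, and

$$
e_{jk}(0)\le2e^{-\kappa\sqrt{n_*}}\le2/R_0 .
$$

*Growth of the error.* Assume $R(T)\ge2$. The exact equation (2) can be written

$$
\dot{\mathbf S}_k=\mathbf B_k\times\mathbf S_k+i[H_k,\mathbf S_k]+\mathbf f_k\times\mathbf S_k .
$$

Here $\mathbf B_k$ and $H_k$ are $\hat{\mathbf B}_k$ and $\hat H_k$ with exact expectation values and operators, summed over $\Lambda$. The remaining term is the fluctuation of the far field,

$$
\mathbf f_k=\mathsf J\sum_{|p-k|>R}V_{kp}\big(\mathbf S_p-\langle\mathbf S_p\rangle\big).
$$

Subtracting from Eq. (3) gives, for $k\in\Lambda_j$,

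$$
\dot{\boldsymbol\Delta}_k=\hat{\mathbf B}_k\times\boldsymbol\Delta_k+(\hat{\mathbf B}_k-\mathbf B_k)\times\mathbf S_k-\mathbf f_k\times\mathbf S_k+i[\hat H_k,\hat{\mathbf S}_k]-i[H_k,\mathbf S_k].
$$

The first term is a rotation and does not change $e_{jk}$, however large $\hat{\mathbf B}_k$ is. For the third, Lemma 4 and Eq. (5) give $|(\mathbf f_k\times\mathbf S_k)W|\le AR^{-1/3}$.

The commutators are sums of cubic monomials in spin components. We expand their differences with approximate factors on the left and exact factors on the right:

$$
\hat Z_1\hat Z_2\hat Z_3-Z_1Z_2Z_3=\hat Z_1\hat Z_2\Delta_3+\hat Z_1\Delta_2Z_3+\Delta_1Z_2Z_3 . \tag{7}
$$

Multiply by $W$ on the right. The approximate factors have norm at most one, and Eq. (5) lets $W$ move through the exact factors. Each term is thus bounded by one of the $\|\Delta_iW\|$. It follows that

$$
e_{jk}(t)\le\frac2{R_0}+\int_0^t\!dt'\Big[C|\hat{\mathbf B}_k-\mathbf B_k|+C\!\!\sum_{|p-k|\le R}\!\!|V_{kp}|(e_{jk}+e_{jp})+AR^{-1/3}\Big]. \tag{8}
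$$

*Averaging over clusters.* For an offset $x\in\mathbb Z^3$ let

$$
E_x=\Big[\frac1N\sum_{j\in\Lambda:\ j+x\in\Lambda}e_{j,j+x}^2\Big]^{1/2},\qquad
\mathcal E=\max\Big\{\frac2{R_0},\ \max_{|x|\le\rho}e^{-|x|/R_0}E_x\Big\}.
$$

Since $E_x\le2$ and $e^{-\rho/R_0}=1/R_0$, the bound $E_x\le e^{|x|/R_0}\mathcal E$ holds for every $x$.

We have $\sum_{|y|\le R}|V(y)|\le C\ln R$. By Lemma 1, the part of $V$ beyond range $R$ then has norm at most $C\ln R$ on $\ell^2(\Lambda)$. Therefore

$$
\Big[\frac1N\sum_k|\hat{\mathbf B}_k-\mathbf B_k|^2\Big]^{1/2}\le C\ln R\;E_0 .
$$

Put $k=j+x$ in Eq. (8), with $|x|\le\rho$, and apply Minkowski's inequality in $j$. The sum over $p$ contributes $C\sum_{|y|\le R}|V(y)|(E_x+E_{x+y})$. Because $R\le R_0$, this is at most $C\ln R\;e^{|x|/R_0}\mathcal E$. We obtain

$$
\mathcal E(t)\le\frac2{R_0}+\int_0^tdt'\,\big[C_1\ln R(t')\,\mathcal E(t')+AR(t')^{-1/3}\big], \tag{9}
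$$

with $C_1$ universal and independent of $\nu$.

Set $\nu=3C_1$. Then $\exp[C_1\int_{t'}^t\ln R]=[R(t')/R(t)]^{1/3}$, and Grönwall's inequality gives

$$
E_0(t)\le\mathcal E(t)\le(2+At)\,R(t)^{-1/3}.
$$

Taking $R(T)=[(2+AT)/\varepsilon]^3$ proves Eq. (4). The relation $\ln R_0=e^{\nu T}\ln R(T)$ gives the stated bounds on $R_0$ and $n_*$.

### Cost of the integration

The cluster matrices have dimension $D\le(1+C\rho^3)^{n_*}\le\exp[A\ln^3(1/\varepsilon)]$. We use Euler's method with step

$$
\tau=cR_0^{-1/3}/(T\ln^2N).
$$

We also end a step whenever $H$ changes or $R(t)^2$ crosses an integer. The latter happens at most $R_0^2$ times.

While all $|\hat{\mathbf S}_k|\le1$, the bound $\sum_p|V_{kp}|\le C\ln N$ gives $|\hat{\mathbf B}_k|,\|\hat H_k\|\le C\ln N$. An Euler step then differs from a norm-preserving map by at most $C\tau^2\ln^2N$. For small $c$, the norms, initially at most $\sqrt3/2$, stay below one up to time $T$.

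On this set the right side of Eq. (3) is bounded by $C\ln N$ and has Lipschitz constant $C\ln N$. The linear interpolation of the Euler iterates therefore solves Eq. (3) up to a residual of norm $C\tau\ln^2N\le R_0^{-1/3}$. This only increases $A$ by one in Eq. (8), which we allow for in choosing $R(T)$.

Each step takes $O(N\rho^6D^3)$ operations for the matrices and $O(N^2)$ for the fields $\hat{\mathbf B}_k$. The fields are convolutions, so the fast Fourier transform reduces the latter cost to $O(N\ln N)$ in a box of $O(N)$ sites. There are $O(T/\tau+R_0^2)$ steps. This completes the proof of Theorem 1.

### Correlation functions

With one cluster and $R=\infty$, we have $\hat{\mathbf B}_k=\mathbf B_k$ and $\mathbf f_k=0$. The derivation of Eq. (8) shows that $\max_k|\boldsymbol\Delta_kW|$ starts below $2e^{-\kappa\lfloor\sqrt{n_*}\rfloor}$ and grows at a rate at most $C\ln N$. Expanding a product of $m$ factors as in Eq. (7) gives Eq. (6).

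For fixed $m$, accuracy $\varepsilon$ follows with $n_*\le A\ln^2(N/\varepsilon)$ and Euler step $\varepsilon N^{-CT}$. The matrices have dimension at most $(N+1)^{n_*}$, which gives the stated cost.

## Supplementary information

### I. Cancellation in the dipolar coupling

Homogeneity gives $|V(x)|\le2|x|^{-3}$ and

$$
|V(x+y)-V(x)|\le C|y||x|^{-4}\qquad(|y|\le|x|/2). \tag{S1}
$$

The next fact is standard [14]; we include the lattice proof.

**Lemma 1.** *The matrix $(V_{jk})$ has norm at most $C$ on $\ell^2(\Lambda)$.*

*Proof.* It suffices to bound $\sum_{|x|\le M}V(x)e^{i\xi\cdot x}$ uniformly in $M$ and $\xi\in[-\pi,\pi]^3$. Cubic symmetry gives $\sum_{|x|\le r}V(x)=0$ for every $r$ and every quantization axis.

Let $r=\min(M,1/|\xi|)$. The sum over $|x|\le r$ equals $\sum_{|x|\le r}V(x)(e^{i\xi\cdot x}-1)$, which is at most $C|\xi|r\le C$ in modulus.

If $r<M$, let $U$ be the restriction of $V$ to $r<|x|\le M$. Choose a lattice unit vector $v$ with $|1-e^{i\xi\cdot v}|\ge c|\xi|$. Summation by parts gives

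$$
c|\xi|\,\Big|\sum_xU(x)e^{i\xi\cdot x}\Big|\le\sum_x|U(x)-U(x-v)|\le C/r=C|\xi| .
$$

The second inequality uses Eq. (S1) in the interior and $|V(x)|\le2|x|^{-3}$ at the two boundary spheres. ∎

### II. Spreading of a local perturbation

Write $(V\mathbf X)_j=\sum_pV_{jp}\mathbf X_p$ and $\langle x\rangle=1+|x|$. For any fixed operator $O$, the commutators $\mathbf X_j=[O,\mathbf S_j(t)]$ solve the linearization of Eq. (2),

$$
\dot{\mathbf X}_j=\mathbf h_j\times\mathbf X_j+\mathsf J(V\mathbf X)_j\times\mathbf S_j . \tag{S2}
$$

For any Hermitian triple $\mathbf h$, the map $\mathbf X\mapsto\mathbf h\times\mathbf X$ is left multiplication by an anti-Hermitian block matrix. Such a term generates a norm-preserving evolution, and we remove it by Duhamel's formula whenever it appears.

We need the following bound of Lieb–Robinson type. We do not optimize its dependence on time.

**Lemma 2.** *Let $\mathbf X$ be any solution of Eq. (S2) on $[t_0,T]$, with $\mathbf X_j(t_0)=0$ for $j\ne o$ and $|\mathbf X_o(t_0)|\le1$. Then*

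$$
|\mathbf X_j(t)|,\ |(V\mathbf X)_j(t)|\le G(j-o),\qquad G(x)=A\langle x\rangle^{-5/2}.
$$

*Proof.* Shift space and time so that $o=0$ and $t_0=0$. With $\lambda>0$ to be chosen, set

$$
w_j(t)=\langle j\rangle^{-11/4}e^{\mu_jt},\qquad\mu_j=\lambda+\frac{\ln\langle j\rangle}{4T},\qquad Z=\max_{j,t}\frac{|\mathbf X_j(t)|}{w_j(t)}<\infty .
$$

At each time, $w_j=e^{\lambda t}\langle j\rangle^{-\beta}$ with $5/2\le\beta\le11/4$.

Fix $j$ and introduce, for $\ell\ge0$, shells and balls in $\Lambda$,

$$
\mathcal S_\ell=\{k:2^\ell\le|k-j|<2^{\ell+1}\},\qquad\mathcal B_\ell=\{p:|p-j|<2^{\ell+2}\}.
$$

Put $\mathbf Y_\ell=\sum_{k\in\mathcal S_\ell}V_{jk}\mathbf X_k$, so that $(V\mathbf X)_j=\sum_\ell\mathbf Y_\ell$. Let $L$ be the number of $\ell\ge0$ with $2^{\ell+3}\le|j|$. Then $\langle j\rangle/9\le2^L\le\langle j\rangle$.

*Outer shells.* Splitting the following sum at $|p|=2\langle j\rangle$ and using $5/2\le\beta\le11/4$ gives

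$$
\sum_{|p-j|\ge2^L}|p-j|^{-3}w_p\le Cw_j . \tag{S3}
$$

Hence $\sum_{\ell\ge L}|\mathbf Y_\ell|\le CZw_j$.

*Inner shells.* Let $\ell<L$. Then $\mathbf Y_\ell(0)=0$, and $w_p\le8w_j$ whenever $|p-j|\le|j|/2$, in particular on $\mathcal B_\ell$. For $k\in\mathcal S_\ell$, Eqs. (S1) and (S3) give

$$
\sum_{p\notin\mathcal B_\ell}|V_{kp}-V_{jp}|\le C,\qquad\sum_{p\notin\mathcal B_\ell}|V_{kp}-V_{jp}|\,w_p\le Cw_j . \tag{S4}
$$

We also need an estimate for arbitrary operators $M_p$ and $M'_k$:

$$
\Big\|\sum_{k\in\mathcal S_\ell,\;p\in\mathcal B_\ell}V_{jk}V_{kp}M_pM'_k\Big\|\le C\max_{p\in\mathcal B_\ell}\|M_p\|\,\max_{k\in\mathcal S_\ell}\|M_k'\| . \tag{S5}
$$

To prove it, write the matrix element between unit vectors as $\sum_{k,p}V_{kp}\langle M_p^\dagger\phi|V_{jk}M'_k\chi\rangle$. Lemma 1, applied to vector-valued functions, bounds this by

$$
C\Big(\sum_{p\in\mathcal B_\ell}\|M_p\|^2\Big)^{1/2}\Big(\sum_{k\in\mathcal S_\ell}V_{jk}^2\|M'_k\|^2\Big)^{1/2}.
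$$

Equation (S5) follows because $|\mathcal B_\ell|\le C8^\ell$ and $\sum_{k\in\mathcal S_\ell}V_{jk}^2\le C8^{-\ell}$.

Now differentiate $\mathbf Y_\ell$ using Eq. (S2). The derivative contains $\mathbf h_k$ and $(V\mathbf X)_k$, each of which involves a sum $\sum_pV_{kp}(\cdot)_p$. We split this sum into three parts.

1. Sites $p\in\mathcal B_\ell$ contribute at most $CZw_j$ to $\dot{\mathbf Y}_\ell$, by Eq. (S5).
2. Sites $p\notin\mathcal B_\ell$ with coefficient $V_{kp}-V_{jp}$ contribute at most $CZw_j$, by Eq. (S4) and $\sum_{k\in\mathcal S_\ell}|V_{jk}|\le C$. The fields $\mathbf b_k$ obey the same bound.
3. Sites $p\notin\mathcal B_\ell$ with coefficient $V_{jp}$ contribute exactly

$$
\Big(\mathsf J\sum_{p\notin\mathcal B_\ell}V_{jp}\mathbf S_p\Big)\times\mathbf Y_\ell+\Big(\mathsf J\sum_{\ell'\ge\ell+2}\mathbf Y_{\ell'}\Big)\times\sum_{k\in\mathcal S_\ell}V_{jk}\mathbf S_k .
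$$

The first term in item 3 preserves the norm. The second is at most $CZw_j+C\sum_{\ell<\ell'<L}|\mathbf Y_{\ell'}|$.

Let $y_\ell=\max_t|\mathbf Y_\ell|/w_j$. Since $\int_0^tw_j\le w_j(t)/\mu_j$, we find

$$
y_\ell\le\frac C{\mu_j}\Big(Z+\sum_{\ell<\ell'<L}y_{\ell'}\Big).
$$

Downward induction on $\ell$ yields

$$
Z+\sum_{\ell<L}y_\ell\le Z(1+C/\mu_j)^L\le Ze^{CT},
$$

because $L\le\log_2\langle j\rangle$ and $\mu_j\ge\ln\langle j\rangle/(4T)$.

Adding the outer shells gives $|(V\mathbf X)_j|\le e^{CT}Zw_j$. Integrating Eq. (S2) and using $w_0\geq1$, we get $Z\le1+e^{CT}Z/\lambda$, with $C$ independent of $\lambda$. The choice $\lambda=2e^{CT}$ gives $Z\le2$. Finally, $w_j(t)\le e^{\lambda T}\langle j\rangle^{-5/2}$. ∎

Below we use that $\|G\|_{4/3}\le A$ on $\mathbb Z^3$. Young's inequality then gives

$$
\|G*v\|_2\le A\|v\|_{4/3}\quad\text{for every }v. \tag{S6}
$$

### III. Nested commutators

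For a tuple $\mathbf k=(k_1,\dots,k_m)\in\Lambda^m$, with repetitions allowed, let $D_{\mathbf k}O=[n_{k_1},[\cdots[n_{k_m},O]]]$. For $I\subset\{1,\dots,m\}$, let $\mathbf k_I$ denote the corresponding subtuple.

**Lemma 3.** *There is a $q$ with $1\le q\le A$ such that, for all $m\ge1$, $j$, $a$ and $t\le T$,*

$$
\Big(\sum_{\mathbf k\in\Lambda^m}\|D_{\mathbf k}S_j^a(t)\|^2\Big)^{1/2}\le m!\,q^m .
$$

*Proof.* By the Leibniz rule, $\mathbf X_j^{\mathbf k}=D_{\mathbf k}\mathbf S_j(t)$ solves Eq. (S2) with the additional source

$$
\sum_I\mathsf J(V\mathbf X^{\mathbf k_I})_j\times\mathbf X_j^{\mathbf k_{I^c}},
$$

where $I$ runs over nonempty proper subsets. Its initial norm is at most $\delta_{\mathbf k,j}=\prod_i\delta_{k_i,j}$.

Let $u_j^{\mathbf k}$ be the larger of $|\mathbf X_j^{\mathbf k}|$ and $|(V\mathbf X^{\mathbf k})_j|$, maximized over $t\le T$. Apply Duhamel's formula and Lemma 2 to each source site. After absorbing a factor $CT$ into $G$, we have

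$$
u_j^{\mathbf k}\le\sum_pG(j-p)\Big[\delta_{\mathbf k,p}+\sum_Iu_p^{\mathbf k_I}u_p^{\mathbf k_{I^c}}\Big].
$$

Iteration gives $u\le\sum_{\mathcal T}u^{\mathcal T}$. The sum runs over ordered binary trees whose leaves are labeled by the blocks of a partition of $\{1,\dots,m\}$. Here $u^{\mathcal T}=G*z^{\mathcal T}$. For a leaf, $z^{\mathcal T}_p=\delta_{\mathbf k,p}$, and for a tree with two branches, $z_p^{\mathcal T}=u_p^{\mathcal T_1}u_p^{\mathcal T_2}$.

With $r$ leaves there are at most $4^{r-1}$ shapes and $m!\binom{m-1}{r-1}$ labelings. The total number of trees is therefore at most $m!\,5^{m-1}$.

Let $\gamma=\|G*G\|_2$, so that $1\le\gamma\le A$ by Eq. (S6). We claim that a tree with $r$ leaves has a function $\sigma\ge0$ on $\mathbb Z^3$ with

$$
\sum_{\mathbf k}z_p^{\mathcal T}z_{p'}^{\mathcal T}\le\sigma(p-p'),\qquad\|\sigma\|_1\le\gamma^{2(r-1)} .
$$

For a leaf, take the Kronecker delta. The claim for a tree implies

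$$
\sum_{\mathbf k}u_p^{\mathcal T}u_{p'}^{\mathcal T}\le(G*G*\sigma)(p-p').
$$

Two branches depend on disjoint sets of indices, so their sums factorize. For the joined tree we can thus take the pointwise product $\sigma=(G*G*\sigma_1)(G*G*\sigma_2)$. The Cauchy–Schwarz and Young inequalities give $\|\sigma\|_1\le\gamma^2\|\sigma_1\|_1\|\sigma_2\|_1$, which proves the claim.

Consequently $\sum_{\mathbf k}(u_j^{\mathcal T})^2\le\|G*G\|_\infty\|\sigma\|_1\le\gamma^{2m}$. The triangle inequality over trees proves the lemma with $q=5\gamma$. ∎

### IV. Number of flips left by an echo

We now prove Theorem 2. Let $O=S_j^a(t)$, and let $Q_r$ project onto $r^2\le\mathcal N<(r+1)^2$, so that $W=\sum_re^{-\kappa r}Q_r$.

For any operator $M$ we have $[n_k,M]=n_k[n_k,M]+[n_k,M]n_k$. Since the $n_k$ commute, the $m$-fold commutator with $\mathcal N$ is

$$
\mathrm{ad}_{\mathcal N}^mO=\sum_{\mathbf k}D_{\mathbf k}O=\sum_{I\subset\{1,\dots,m\}}\ \sum_{\mathbf k}n_{\mathbf k_I}(D_{\mathbf k}O)\,n_{\mathbf k_{I^c}},
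$$

where $n_{\mathbf k_I}=\prod_{i\in I}n_{k_i}$.

Take unit vectors $\phi$ and $\chi$ in the ranges of $Q_r$ and $Q_s$. Then

$$
\sum_{\mathbf k_I}\|n_{\mathbf k_I}\phi\|^2=\langle\phi|\mathcal N^{|I|}|\phi\rangle\le(r+1)^{2|I|},
$$

and similarly for $\chi$. Cauchy–Schwarz in $\mathbf k$, Lemma 3 and the binomial theorem give

$$
\|Q_r(\mathrm{ad}_{\mathcal N}^mO)Q_s\|\le m!\,q^m(r+s+2)^m .
$$

Suppose $d=r-s\ge2$. Any operator $M=Q_rMQ_s$ satisfies $M=\int_0^\infty e^{-u\mathcal N}[\mathcal N,M]e^{u\mathcal N}du$, and hence

$$
\|M\|\le\frac{\|[\mathcal N,M]\|}{r^2-(s+1)^2}=\frac{\|[\mathcal N,M]\|}{(d-1)(r+s+1)} .
$$

Applying this $m$ times gives $\|Q_rOQ_s\|\le m!\,[2q/(d-1)]^m$, which also holds for $m=0$. Multiply by $[(d-1)/(4q)]^m/m!$ and sum over $m\geq 0$. Using Hermiticity for $r<s$, we obtain

$$
\|Q_rOQ_s\|\le2\exp\!\Big[-\frac{|r-s|-1}{4q}\Big].
$$

This bound is trivial when $|r-s|\le1$.

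Finally,

$$
W^{-1}OW-O=\sum_{d\in\mathbb Z}(e^{\kappa d}-1)\sum_sQ_{s+d}OQ_s .
$$

By orthogonality, the inner sum has norm $\max_s\|Q_{s+d}OQ_s\|$. For $\kappa\le1/(8q)$, the right side therefore has norm at most

$$
C\kappa\sum_{d\ge1}d\,e^{-d/(8q)}\le C\kappa q^2 .
$$

Choosing $\kappa=c/q^2$ makes this at most $1/2$. Since $\|O\|=1/2$, Eq. (5) follows. ∎

### V. Fluctuations of the far field

**Lemma 4.** *For $R\ge2$ and $t\le T$, $|\mathbf f_kW|\le AR^{-1/3}$.*

*Proof.* For $r\ge R$, let $v_p$ be $V_{kp}$ restricted to $r<|p-k|\le2r$. Then $\|v\|_1\le C$ and $\|v\|_{4/3}\le Cr^{-3/4}$. Set

$$
F=\sum_pv_p\big[S_p^a(t)-\langle S_p^a(t)\rangle\big].
$$

By Lemma 2, an operator $O$ on site $p$ with $\|O\|\le1$ satisfies $\|[O,F]\|\le2(G*|v|)(p)$.

We use a martingale decomposition, as in the Efron–Stein inequality. Let

$$
\Phi_p(M)=\sum_{\alpha=1}^2O_\alpha MO_\alpha^\dagger,\qquad O_\alpha=|\alpha\rangle\langle\psi_p| ,
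$$

where $|\alpha\rangle$ is an orthonormal basis of site $p$. The maps $\Phi_p$ are commuting, idempotent contractions, and $\Phi_pF-F=\sum_\alpha[O_\alpha,F]O_\alpha^\dagger$.

Number the sites and define $F_p=\Phi_1\cdots\Phi_{p-1}(1-\Phi_p)F$. Since $\langle0|F|0\rangle=0$, we have $F=\sum_pF_p$. By Eq. (S6),

$$
\Big(\sum_p\|F_p\|^2\Big)^{1/2}\le4\,\|G*|v|\|_2\le Ar^{-3/4}.
$$

Moreover, $\Phi_pF_p=0$ implies $F_p=n_pF_p+(1-n_p)F_pn_p$. Cauchy–Schwarz then gives

$$
|\langle\chi|F|\phi\rangle|\le Ar^{-3/4}\big(\|\mathcal N^{1/2}\chi\|\,\|\phi\|+\|\chi\|\,\|\mathcal N^{1/2}\phi\|\big).
$$

For a unit vector $\zeta$, take $\phi=W\zeta$ and $\chi=F\phi=W(W^{-1}FW)\zeta$. Theorem 2 gives $\|W^{-1}FW\|\le C$, and $\|\mathcal N^{1/2}W\|\le C/\kappa$. Hence $\|FW\|^2\le Ar^{-3/4}$. Summing $\|FW\|$ over $r=R,2R,4R,\dots$ and over components gives $|\mathbf f_kW|\le AR^{-3/8}\le AR^{-1/3}$. ∎

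### VI. Limits on isolated clusters

We prove Proposition 3. Take a cube of side $L$ with $4g\le L^3\le Cg$, and with $L$ larger than a universal constant.

The number of lattice vectors with $|x|\le2L$ and $|1-3\cos^2\Theta_x|<\delta$ is at most $C(\delta L^3+L^2)$. Fixing $\delta$ small, every site $i$ has at least $L^3/2$ partners with $|V_{ij}|\ge cL^{-3}$. At least $L^3/4$ of them lie outside its cluster, so

$$
\sum_{j\notin\text{cluster of }i}V_{ij}^2\ge c/g . \tag{S7}
$$

In the XY model, a global $\pi$ rotation about $\hat x$ gives $\langle S_i^y\rangle=0$. The expectation $\langle S_i^x(t)\rangle$ is even in $t$, because the Hamiltonian, the observable and the state are real in the $z$ basis.

Equation (2) gives $\dot S_i^x=\sum_jV_{ij}S_j^yS_i^z$. In the next derivative, only the interaction between $i$ and $j$ has a nonzero initial expectation, and it contributes $-V_{ij}^2/8$. The fourth derivative has norm at most $C(\max_k\sum_p|V_{kp}|)^4\le C\ln^4g$. Thus

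$$
2\langle S_i^x(t)\rangle=1-\frac{t^2}8\sum_jV_{ij}^2+O(t^4\ln^4g).
$$

The same formula holds in an isolated cluster, with the sum restricted to that cluster. For small $t$ all these expectations are positive, and by Eq. (S7) the cluster contrast exceeds the exact one by at least

$$
ct^2/g-Ct^4\ln^4g .
$$

Taking $t^2$ to be a small multiple of $1/(g\ln^4g)$ gives the XY bound.

In the Ising model, $\langle S_i^y\rangle=0$ and $2\langle S_i^x(1)\rangle=\prod_j\cos(V_{ij}/2)$. For $|u|\le1$ we have $e^{-u^2}\le\cos u\le e^{-u^2/2}$. The product over the cluster is therefore at least $c$, since $\sum_jV_{ij}^2\le C$. By Eq. (S7), the omitted factors multiply it by at most $e^{-c/g}$. The error is at least $c/g$. ∎
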